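# Phase transitions in the estimation of binary signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete phase diagrams of three high-dimensional inference problems: finding a hidden community, separating two communities of unequal size, and recovering a binary vector from random linear measurements. Each has exactly one transition curve, whose first order part ends at a single point. In particular we prove a conjecture of Caltagirone, Lelarge and Miolane.

## 1. Introduction

We study the estimation of $n$ independent bits from noisy measurements, each of which carries very little information. The models have two parameters: the noise level, and either the density of the signal or the number of measurements. As $n\to\infty$ the mutual information between signal and data may become singular in these parameters, and our aim is to find all of its singularities.

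The limiting mutual information was predicted by the replica method [12, 20], and these predictions are now theorems [1–3, 11, 19]. They express the limit as the minimum of a function of one variable. The phase diagram depends on how many local minima that function has, and this number has generally been read off from plots. In this way Tanaka [20] found a region with three fixed points for binary code-division multiple access (CDMA). Deshpande and Montanari [7], Montanari [14] and Lesieur, Krzakala and Zdeborová [12] found a critical density for a hidden community. For two unequal communities, Caltagirone, Lelarge and Miolane [5] stated the observed pattern of fixed points as a conjecture. Restrictions on the fixed points also appear as hypotheses in [1] and [19].

The rigorous results known to us cover parts of these diagrams. Deshpande, Abbe and Montanari [6] settled the case of two equal communities, where the fixed point map is concave. Uniqueness of the fixed point for a hidden community that is not too small was shown in [7]. A Taylor expansion identifies the community size $p_*=\frac12-\frac1{\sqrt{12}}$ below which concavity fails [1, 5, 11], and the same value governs reconstruction on trees of large degree [13].

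We will treat all parameter values. The main step is to show that, for any binary input, the minimum mean square error of the scalar Gaussian channel has at most one inflection point as a function of the signal-to-noise ratio, and exactly one as a function of the noise variance.

## 2. Statement of results

Let $X_1,\dots,X_n$ be independent Bernoulli variables with mean $p\in(0,1)$, and put $v=p(1-p)$. Let $\Delta>0$ be the noise variance. The letters $Z$ and $W$ denote independent standard Gaussian variables. We consider the observations

$$
\begin{aligned}
&\text{(A)}\quad Y_{ij}=\frac{X_iX_j}{\sqrt n}+\sqrt\Delta\,Z_{ij}, && 1\le i<j\le n,\\
&\text{(B)}\quad Y_{ij}=\frac{(X_i-p)(X_j-p)}{v\sqrt n}+\sqrt\Delta\,Z_{ij}, && 1\le i<j\le n,\\
&\text{(C)}\quad Y_k=\frac1{\sqrt n}\sum_{i=1}^nW_{ki}X_i+\sqrt\Delta\,Z_k, && 1\le k\le \alpha n .
\end{aligned}
$$

Model A is the hidden community, or planted submatrix, problem. Model B is the Gaussian form of the stochastic block model with communities of relative sizes $p$ and $1-p$, and by symmetry we take $p\le\frac12$ there. In model C the matrix $W$ is known. An affine change of variables reduces any two-valued signal in model C to ours, and $p=\frac12$ is Tanaka's model.

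The parameters are $(a,\Delta)$, where $a=p$ in models A and B, and $a=\alpha$ in model C, with $p$ fixed. We write

$$
i_\infty(a,\Delta)=\lim_{n\to\infty}\frac1n I(X;Y),
$$

the information being conditional on $W$ in model C.

For a single bit $X$ with mean $p$, and for $s\ge0$, let

$$
\pi=\mathbb P\bigl(X=1\mid \sqrt s\,X+Z\bigr),\qquad M(s)=\mathbb E\,\pi^2 .
$$

Thus $p-M(s)$ is the minimum mean square error. Primes will denote derivatives in $s$ unless another variable is shown. The *state evolution maps* of the three models are, respectively,

$$
T(s)=\frac{M(s)}{\Delta},\qquad T(s)=\frac{M(s)-p^2}{v^2\Delta},\qquad T(s)=\frac{\alpha}{\Delta+p-M(s)} .
\tag{1}
$$

These maps are increasing. A fixed point is *stable* if $T'<1$ there and *unstable* if $T'>1$.

**Theorem 2.1.** *Consider model A, or model C with any $p\in(0,1)$. There are a point $(a_c,\Delta_c)$ and strictly increasing analytic functions $\Delta_-<q<\Delta_+$ on $(0,a_c)$, with $q>0$ and with common limit $\Delta_c$ at $a_c$, such that the following hold.*

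1. *The map $T$ has exactly three fixed points in the region $\{a<a_c,\ \Delta_-(a)<\Delta<\Delta_+(a)\}$, and exactly one outside the closure of this region.*
2. *The function $i_\infty$ is analytic everywhere except on the curve $\Delta=q(a)$ and at its endpoint $(a_c,\Delta_c)$.*
3. *The derivative $\partial_\Delta i_\infty$ jumps across the curve. At the endpoint it is continuous, while $\partial^2_\Delta i_\infty\to-\infty$.*

*In model A, $a_c$ is the unique $p$ for which $\max_s sM'(s)/M(s)=1$. In model C, $a_c=\max_s s^2M'(s)$.*

**Theorem 2.2.** *Consider model B, and let $p_*=\frac12-\frac1{\sqrt{12}}$.*

1. *If $p_*\le p\le\frac12$, then $T$ has exactly one positive fixed point for $\Delta<1$ and none for $\Delta\ge1$.*
2. *There are strictly decreasing analytic functions $1<q<\Delta_+$ on $(0,p_*)$, both tending to $1$ at $p_*$. For $p<p_*$ the map $T$ has exactly one positive fixed point if $\Delta\le1$, exactly two if $1<\Delta<\Delta_+(p)$, and none if $\Delta>\Delta_+(p)$.*
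3. *Put $q=1$ on $[p_*,\frac12]$. Then $i_\infty=1/(4\Delta)$ for $\Delta\ge q(p)$. For $\Delta<q(p)$, the function $i_\infty$ is analytic and smaller than $1/(4\Delta)$. The derivative $\partial_\Delta i_\infty$ jumps at $\Delta=q(p)$ if and only if $p<p_*$.*

*In the cases listed in parts 1 and 2, the largest positive fixed point is stable and the other, if there is one, is unstable.*

*Remark.* In model B, $0$ is always a fixed point, with $T'(0)=1/\Delta$. With $\lambda=1/\Delta$, the assertions about fixed points in Theorem 2.2 are the conjecture of [5]. The numerical values reported in the literature are $a_c\approx0.041$ for model A [12], and $1/a_c\approx1.49$ for model C with $p=\frac12$ [15, 20]. Our proofs use no numerical computation.

To speak of the three models together, we set $a_c=p_*$ and $\Delta_-=1$ in model B. Let $s_*$ be the fixed point selected by the replica formula, that is, the minimizer in Theorem 3.1 below.

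**Corollary 2.3.** *In each model let $\mathcal H=\{a<a_c,\ \Delta_-(a)<\Delta<q(a)\}$. Outside the closure of $\mathcal H$, the iterates of $T$ started from any sufficiently small $s>0$ converge to $s_*$. In $\mathcal H$ they converge to a strictly smaller fixed point.*

We briefly explain the statistical meaning of these statements. The function $i_\infty$ plays the role of a free energy, and its derivative in $\Delta$ determines the least possible error in estimating the noiseless observations [8]. A jump in this derivative is a *first order transition*, at which the optimal error changes abruptly.

The map $T$ describes the successive steps of approximate message passing, a polynomial-time algorithm. This is proved in [7] for model A, in [16] for model B with $\Delta<1$, and in [4] for model C. The algorithm is asymptotically optimal when its state evolution converges to $s_*$. Thus $\mathcal H$ is what is called the *hard phase*, and Corollary 2.3 says that there is no other.

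## 3. Proofs

Let $I(s)=I(X;\sqrt s\,X+Z)$. By [8], $I'=(p-M)/2$. We start from the replica formulas, written in terms of $s$.

**Theorem 3.1** ([11] for models A and B; [2, 3] for model C). *The limit $i_\infty$ exists and equals $\min_s\ell(s)$, where in models A, B and C, respectively,*

$$
\ell(s)-I(s)=\frac{(p-\Delta s)^2}{4\Delta},\qquad \frac{(1-v\Delta s)^2}{4\Delta},\qquad \frac\alpha2\Bigl(\frac{\Delta s}{\alpha}-1-\log\frac{\Delta s}{\alpha}\Bigr).
$$

*The minimum is over $s\ge0$ in models A and B, and over $s>0$ in model C.*

Differentiating gives

$$
\ell'(s)=w(s)\bigl(\Delta-f(s)\bigr),
\tag{2}
$$

where $w=s/2,\ v^2s/2,\ 1/2$ and

$$
f(s)=\frac{M(s)}s,\qquad \frac{M(s)-p^2}{v^2s},\qquad \frac\alpha s-\bigl(p-M(s)\bigr),
\tag{3}
$$

respectively. By (1), $T(s)-s$ is a smooth positive multiple of $f(s)-\Delta$ for $s>0$. Everything therefore depends on the shape of $f$, and hence on that of $M$.

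**Lemma 3.2.** *Let $b=\frac12\log\frac p{1-p}$ and $t=s/4$, and let $R$ be a centered Gaussian variable of variance $t$. Then*

$$
p-M(s)=\frac{\sqrt v}2\,e^{-t/2}\,\mathbb E\operatorname{sech}(b+R),
\tag{4}
$$

$$
M'(s)=\frac{\sqrt v}8\,e^{-t/2}\,\mathbb E\operatorname{sech}^3(b+R)=\mathbb E\bigl[\pi^2(1-\pi)^2\bigr].
\tag{5}
$$

*Proof.* Let $\xi=\frac12\log\frac\pi{1-\pi}$. By Bayes' rule, given $X$ the variable $\xi$ is Gaussian with variance $t$. Its mean is $b+t$ if $X=1$ and $b-t$ if $X=0$. If $\gamma_t$ is the density of $R$, the density of $\xi$ at $b+r$ is therefore

$$
\gamma_t(r)e^{-t/2}\bigl(pe^r+(1-p)e^{-r}\bigr)=2\sqrt v\,e^{-t/2}\gamma_t(r)\cosh(b+r).
$$

Since $\mathbb E\pi=p$ and $\pi(1-\pi)=\frac14\operatorname{sech}^2\xi$, this gives (4) and the second equality in (5).

For a smooth function $\varphi$ that is bounded together with its derivatives, the heat equation gives

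$$
\frac d{ds}\Bigl[e^{-t/2}\,\mathbb E\,\varphi(R)\Bigr]=\frac18e^{-t/2}\,\mathbb E\bigl[\varphi''(R)-\varphi(R)\bigr].
\tag{6}
$$

The first equality in (5) now follows from $\operatorname{sech}''-\operatorname{sech}=-2\operatorname{sech}^3$. ∎

The identity between the outer terms of (5) is a case of a general formula in [9]. The lemma shows that $M$ is jointly analytic in $s>0$ and $p$, and smooth up to $s=0$. It also gives

$$
M(0)=p^2,\qquad M'(0)=v^2,\qquad 0<M'(s)\le e^{-s/8},\qquad 0<p-M(s)\le e^{-s/8}.
\tag{7}
$$

The next proposition is the main step.

**Proposition 3.3.** *Let $p\in(0,1)$.*

1. *The function $\sqrt s\,M'(s)$ is log-concave on $(0,\infty)$.*
2. *If $v\ge\frac16$, then $M''<0$ on $(0,\infty)$.*
3. *If $v<\frac16$, there is $s_0>0$ such that $M''>0$ on $[0,s_0)$, $M''<0$ on $(s_0,\infty)$, and $M'''(s_0)<0$.*

*Proof.* By (5), $\sqrt s\,M'(s)$ is a constant multiple of

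$$
e^{-s/8}\int_{\mathbb R}e^{-2r^2/s}\operatorname{sech}^3(b+r)\,dr .
$$

The function $r^2/s$ is jointly convex for $s>0$, and $\operatorname{sech}$ is log-concave. The integrand is thus jointly log-concave in $(r,s)$. Marginals of log-concave functions are log-concave by Prékopa's theorem [17], and part 1 follows.

For the other parts we symmetrize in $r$ and integrate once by parts. Put

$$
g(r)=\operatorname{sech}^3(r+b)+\operatorname{sech}^3(r-b),\qquad D(r)=g'(r)-\int_0^rg(u)\,du .
$$

The function $D$ is odd and bounded, with

$$
D(0)=0,\qquad D(\infty)=-\int_0^\infty g<0 .
\tag{8}
$$

We have $M'(s)=\frac{\sqrt v}{16}e^{-t/2}\,\mathbb E g(R)$. Hence (6) and Gaussian integration by parts give

$$
M''(s)=\frac{\sqrt v}{128}e^{-t/2}\,\mathbb E D'(R)=\frac{\sqrt v}{64\,t}e^{-t/2}\int_0^\infty rD(r)\gamma_t(r)\,dr .
\tag{9}
$$

We now find the sign of $D$. Write

$$
x=\cosh(r+b),\qquad y=\cosh(r-b),\qquad H=\cosh^2b=\frac1{4v}\ge1,\qquad z=\sinh^2r .
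$$

Then $xy=H+z$ and $(x+y)^2=4H(1+z)$, so

$$
\begin{aligned}
\frac{x^3+y^3}{x+y}&=(x+y)^2-3xy=H+(4H-3)z,\\
\frac{x^5+y^5}{x+y}&=(x+y)^4-5xy(x+y)^2+5(xy)^2\\
&=H^2+(12H^2-10H)z+(16H^2-20H+5)z^2 .
\end{aligned}
$$

Since $(\operatorname{sech}^3)''=9\operatorname{sech}^3-12\operatorname{sech}^5$, we obtain

$$
D'(r)=8\,\frac{x^3+y^3}{(xy)^3}-12\,\frac{x^5+y^5}{(xy)^5}=\frac{4(x+y)}{(xy)^5}\,P(z),
$$

where

$$
P(z)=H^2(2H-3)+2H(H-1)(4H-15)z-(32H^2-50H+15)z^2+(8H-6)z^3 .
$$

The leading coefficient of $P$ is positive.

Suppose that $v\ge\frac16$, so that $1\le H\le\frac32$. The constant and linear coefficients of $P$ are nonpositive and not both zero. Whatever the quadratic coefficient is, the sequence of coefficients has exactly one change of sign. By Descartes' rule, $P$ is first negative and then positive on $(0,\infty)$. So $D$ first decreases and then increases, and by (8) it is negative on all of $(0,\infty)$. Part 2 follows from (9).

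Suppose that $v<\frac16$. Then $P(0)>0$, so the cubic $P$ changes sign on $(0,\infty)$ either twice or not at all. The second possibility contradicts (8). Thus $D$ increases, then decreases, and finally increases to a negative limit. There is therefore $r_0>0$ with $D>0$ on $(0,r_0)$ and $D<0$ on $(r_0,\infty)$.

We finish with the usual variation-diminishing argument for exponential kernels [10]. By (9), $M''(s)$ is a smooth positive multiple of

$$
\Lambda(t)=\int_0^\infty rD(r)\,e^{(r_0^2-r^2)/2t}\,dr,
$$

and

$$
\Lambda'(t)=\frac1{2t^2}\int_0^\infty r(r^2-r_0^2)D(r)\,e^{(r_0^2-r^2)/2t}\,dr<0 .
$$

So $M''$ has at most one positive zero, and $M'''<0$ there. A zero exists, because $M''(0)$ has the sign of $P(0)>0$, while $M'$ is positive and tends to $0$. ∎

*Remark.* The proposition bounds the number of fixed points for every two-valued signal in the spiked tensor model of any order $d\ge2$. After scaling, the values are $c$ and $c+1$, and the fixed point equation is

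$$
(\Delta s)^{1/(d-1)}=c^2+2cp+M(s).
$$

Four solutions would, by Rolle's theorem, make $s^{(d-2)/(d-1)}M'(s)$ take some value three times. For $d=2$ this contradicts parts 2 and 3. For $d\ge3$ the function is analytic and nonconstant, and it is log-concave by part 1, which again gives a contradiction. There are thus at most three solutions.

**Proposition 3.4.** *In all three models $f(s)\to0$ as $s\to\infty$.*

*In models A and C, $f(0+)=\infty$ and $\partial_af>0$. With $a_c$ as in Theorem 2.1:*

- *if $a>a_c$, then $f'<0$ everywhere;*
- *if $a=a_c$, then $f'<0$ except at one point $s_c$, where it vanishes;*
- *if $a<a_c$, then $f'$ has exactly two zeros $s_1<s_2$. They are simple, $f'>0$ exactly between them, and both tend to $s_c$ as $a\uparrow a_c$.*

*In model B, $f(0+)=1$, and $\partial_pf<0$ for $s>0$ and $p<\frac12$. If $p\ge p_*$, then $f'<0$ on $(0,\infty)$. If $p<p_*$, then $f'$ has exactly one positive zero $s_2$, which is simple, and $f'>0$ on $(0,s_2)$.*

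*Proof.* The limits of $f$ follow from (7). Let $U=sM'-M$. Then

$$
U'=sM'',\qquad U(0)=-p^2,\qquad U(\infty)=-p .
$$

By Proposition 3.3, $U'<0$ on $(0,\infty)$ if $v\ge\frac16$. Otherwise $U'>0$ on $(0,s_0)$ and $U'<0$ on $(s_0,\infty)$.

*Model A.* Here $s^2f'=U$. The three stated alternatives for $f'$ hold according as

$$
\eta(p)=\max_s\frac{sM'(s)}{M(s)}
$$

is less than, equal to or greater than $1$. By (7) the maximum is attained and is continuous in $p$. We show that $\eta$ is strictly decreasing and takes the value $1$.

Let $\mathbb E_1$ denote expectation given $X=1$. For bounded $\varphi$ we have $\mathbb E[\pi\varphi(\pi)]=p\,\mathbb E_1\varphi(\pi)$, so

$$
M=p\,\mathbb E_1\pi,\qquad M'=p\,\mathbb E_1\bigl[\pi(1-\pi)^2\bigr].
$$

Under $\mathbb E_1$, the variable $\xi$ of Lemma 3.2 is Gaussian with mean $b+t$ and variance $t$, and $\pi=(1+e^{-2\xi})^{-1}$. In particular $\partial_pM>0$, and so $\partial_pf>0$.

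The ratio $M'/M$ is the mean of $(1-\pi)^2$ under the probability measure $\nu$ proportional to $\pi(\xi)\gamma_t(\xi-b-t)\,d\xi$. Since $(1-\pi)^2$ is strictly decreasing in $\xi$,

$$
\frac\partial{\partial b}\frac{M'}M=\frac1t\operatorname{Cov}_\nu\bigl(\xi,(1-\pi)^2\bigr)<0 .
$$

Hence $\eta$ is strictly decreasing. Also $\eta(\frac12)<1$, because $U<0$ when $p=\frac12$.

For fixed $s$ and $p\to0$, we have $\mathbb E_1\pi=M/p\ge p$ and $\mathbb E_1\pi^2\le\mathbb E_1e^{4\xi}=O(p^2)$. The $\nu$-mean of $\pi$ thus tends to $0$, and $M'/M\to1$. Taking $s=2$ shows that $\eta(p)>1$ for small $p$.

*Model C.* Here $\partial_\alpha f=1/s>0$ and $s^2f'=s^2M'-\alpha$. Part 1 of Proposition 3.3 gives

$$
\bigl(\log(s^2M')\bigr)''\le-\frac3{2s^2}<0,
$$

and $s^2M'$ vanishes at $0$ and at $\infty$. So $s^2M'$ has exactly one critical point in $(0,\infty)$, where it attains its maximum $a_c$. The three alternatives follow.

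In both models, $s^2f'$ converges to negative limits at $0$ and $\infty$, locally uniformly in $a$. As $a\uparrow a_c$, the points $s_1,s_2$ therefore stay in a compact subset of $(0,\infty)$. Their only possible limit point is $s_c$.

*Model B.* Here $v^2s^2f'=U+p^2$, which vanishes at $0$ and tends to $-v$. For $p\le\frac12$, the condition $v\ge\frac16$ is equivalent to $p\ge p_*$. The assertions about $f'$ now follow from the shape of $U$.

Finally, $f(s)=\int_0^1v^{-2}M'(us)\,du$. With $\tau=\tanh b=2p-1$, formula (5) reads

$$
v^{-2}M'(s)=e^{-t/2}\,\mathbb E\,(\cosh R+\tau\sinh R)^{-3}.
$$

For $s>0$ the right side is an even, strictly convex function of $\tau\in(-1,1)$. Its derivative is thus negative for $\tau<0$, which gives $\partial_pf<0$. ∎

For $a<a_c$ we define

$$
\Delta_-(a)=f(s_1),\qquad \Delta_+(a)=f(s_2),
$$

with $s_1=0$ and $\Delta_-=1$ in model B. Since $f$ decreases to $0$ after $s_2$, we have $\Delta_+>0$. In model C the value $\Delta_-$ need not be positive.

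Simple zeros of $f'$ depend analytically on $a$, and the derivative in $a$ of the corresponding critical value is $\partial_af$. In models A and C, therefore, $\Delta_\pm$ are analytic and strictly increasing, with common limit $\Delta_c=f(s_c)>0$ at $a_c$. In model B, $\Delta_+=\max f$ is analytic and strictly decreasing. It tends to $1$ as $p\uparrow p_*$, because $f$ is jointly continuous up to $s=0$ and $f\le1/(vs)$.

It remains to compare the local minima of $\ell$. This is the equal-area construction, in the form used by Radin and Yin [18, Proposition 3.2] for exponential random graphs.

**Proposition 3.5.** *In each model, for every $a<a_c$ there is a unique $\Delta=q(a)$ at which $\ell$ has two global minimizers. For all other parameter values the global minimizer is unique. The function $q$ is analytic and satisfies $\max(\Delta_-,0)<q<\Delta_+$. It is strictly increasing in models A and C, and strictly decreasing in model B.*

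*Proof.* If $a\ge a_c$, then $f$ is strictly decreasing, and (2) shows that $\ell$ has only one local minimizer.

Let $a<a_c$. For $\Delta<\Delta_+$, let $s_+$ be the solution of $f=\Delta$ in $(s_2,\infty)$. For $\Delta>\Delta_-$, let $s_-$ be the solution in $(0,s_1)$ in models A and C, and let $s_-=0$ in model B. Both depend analytically on $(a,\Delta)$. By (2) and Proposition 3.4, these are precisely the local minimizers of $\ell$. When both exist, put

$$
\delta(a,\Delta)=\ell(s_+)-\ell(s_-)=\int_{s_-}^{s_+}w\,(\Delta-f)\,ds .
$$

The integrand vanishes at both endpoints, so $\partial_\Delta\delta=\int_{s_-}^{s_+}w\,ds>0$.

As $\Delta\uparrow\Delta_+$, the limiting integrand is positive between the endpoints, so $\delta$ has a positive limit. If $\Delta_->0$, then in the same way $\delta$ has a negative limit as $\Delta\downarrow\Delta_-$.

If $\Delta_-\le0$, we are in model C, and we let $\Delta\downarrow0$. Then $s_+\to\infty$, while $s_-<s_1$ and $\Delta s_+\le\alpha$. By (3) and (7),

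$$
2\delta\le\alpha+8-\alpha\log\frac{s_+}{s_-}\longrightarrow-\infty .
$$

In every case $\delta$ has a unique zero $\Delta=q(a)$ in the stated range, and $q$ is analytic by the implicit function theorem. The global minimizer is $s_+$ for $\Delta<q(a)$ and $s_-$ for $\Delta>q(a)$.

The weight $w$ depends on $a$ at most through a factor independent of $s$. At a zero of $\delta$ we therefore have $\partial_a\delta=-\int_{s_-}^{s_+}w\,\partial_af\,ds$, and

$$
\frac{dq}{da}=\frac{\int_{s_-}^{s_+}w\,\partial_af\,ds}{\int_{s_-}^{s_+}w\,ds}.
$$

This has the sign of $\partial_af$, which was found in Proposition 3.4. ∎

*Proof of Theorems 2.1 and 2.2.* The positive fixed points of $T$ are the solutions of $f=\Delta$. Such a point is stable if $f'<0$ and unstable if $f'>0$. All assertions about fixed points therefore follow from Proposition 3.4. The limit of $q$ at $a_c$ follows from $\Delta_-<q<\Delta_+$.

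Every minimizer of $\ell$ is a fixed point of $T$. By (1), it lies in

$$
\Bigl[\frac{p^2}\Delta,\frac p\Delta\Bigr],\qquad \Bigl[0,\frac1{v\Delta}\Bigr],\qquad \Bigl[\frac\alpha{\Delta+v},\frac\alpha\Delta\Bigr]
$$

in models A, B and C, respectively. By compactness, if the minimizer $s_*$ is unique at some parameter point, then all minimizers at nearby points are close to it. If in addition $s_*>0$ and $f'(s_*)<0$, the analytic implicit function theorem, applied to $f=\Delta$, shows that $s_*$ and $i_\infty=\ell(s_*)$ are analytic near that point. There we have

$$
\partial_\Delta i_\infty=(\partial_\Delta\ell)(s_*),\qquad
\partial^2_\Delta i_\infty=(\partial^2_\Delta\ell)(s_*)+\frac{w(s_*)}{f'(s_*)} .
\tag{10}
$$

By Propositions 3.4 and 3.5, this applies in models A and C at every point other than those of the curve and its endpoint. In model B it applies whenever $\Delta<q(p)$, and there $i_\infty<\ell(0)=1/(4\Delta)$. For $\Delta\ge q(p)$ in model B, the point $0$ is a minimizer and $i_\infty=1/(4\Delta)$.

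By (2), $\partial_\Delta\ell$ is strictly increasing in $s$. For $a<a_c$ the minimizer jumps from $s_+$ to $s_-$ at $\Delta=q(a)$, so $\partial_\Delta i_\infty$ jumps as well. In model B with $p\ge p_*$, we have $s_*\to0$ as $\Delta\uparrow1$, and there is no jump.

Finally, in models A and C the unique minimizer at $(a_c,\Delta_c)$ is $s_c$. As the parameters approach this point off the curve, $s_*\to s_c$, and $f'(s_*)$ tends to $0$ through negative values. By (10), $\partial_\Delta i_\infty$ converges to $(\partial_\Delta\ell)(s_c)$ and $\partial_\Delta^2i_\infty\to-\infty$. ∎

*Proof of Corollary 2.3.* The map $T$ is increasing and bounded, and $T(s)-s$ has the sign of $f(s)-\Delta$. Its iterates therefore converge monotonically to the nearest fixed point in the direction given by that sign.

If $a\ge a_c$, the limit from a small positive starting point is the only local minimizer of $\ell$. If $a<a_c$, the limit is $s_+$ when $\Delta<\Delta_-$ and $s_-$ when $\Delta>\Delta_-$. On the other hand, $s_*=s_+$ for $\Delta<q(a)$ and $s_*=s_-$ for $\Delta>q(a)$. Comparing the two descriptions gives the result. ∎

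## 4. Summary

The replica formula reduces each of our models to a minimization in one variable, but by itself it does not limit the number of transitions or of regions where message passing is suboptimal. We have shown that for binary signals the diagrams obtained numerically are complete. The hidden community and linear models each have one first order curve with one critical endpoint. For two communities, a first order curve meets a line of continuous transitions at the tricritical point $(p_*,1)$. For every community size there is exactly one positive fixed point, and no further transition, in the range $\Delta<1$ beyond the spectral threshold.

The proof uses the fact that the posterior law of one bit is described by a single real number, which is what makes (4) a one-dimensional heat flow. It does not cover the Gauss–Bernoulli signals of compressed sensing or the case of three or more communities. Finding the analogue of Proposition 3.3 for those signals is a natural next problem.
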